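\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[UKenglish]{babel}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{C})}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ii}{\mathtt{i}}
\newcommand{\jj}{\mathtt{j}}
\newcommand{\hd}{\dim_{\mathrm H}}
\newcommand{\bd}{\dim_{\mathrm B}}
\newcommand{\ubd}{\overline{\dim}_{\mathrm B}\,}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
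\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[A sharp threshold for self-projective sets]{A sharp threshold for the dimension formula for complex self-projective sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The attractor of a finite, semidiscrete, Diophantine subset of $\mathrm{SL}(2,\R)$ has the dimension predicted by its critical exponent, unless it is a point. So does the limit set of a finitely generated non-elementary Kleinian group. We show that the common extension of these theorems to Zariski dense subsemigroups of $\SL$ holds when the exponent is at most $1$, and fails as soon as larger exponents are allowed: the attractor can contain a hemisphere while the exponent is arbitrarily close to $1$. The formula also fails inside a cocompact Kleinian group, where we find three elements generating a semigroup whose Poincar\'e exponent is less than $2$ and whose limit set is the whole sphere. Three non-negative integer matrices give a counterexample in the real projective plane.
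\end{abstract}

\maketitle

\section{Introduction}

Matrices in $\SL$ act on $\CP=\C\cup\{\infty\}$ by M\"obius transformations, so a finite set $\A=\{A_i\}_{i\in\I}\subseteq\SL$ defines a projective iterated function system on the sphere. Our subject is the dimension of its attractor. We write $\A^*$ for the semigroup generated by $\A$, $\I^*$ for the set of finite words over $\I$, and $A_\ii=A_{i_1}\cdots A_{i_n}$ for $\ii=i_1\dots i_n$.

\begin{defn}
The \emph{attractor} $K_\A\subseteq\CP$ is the closure of the set formed by the attracting fixed points of the loxodromic elements of $\A^*$ and the fixed points of its parabolic elements.
\end{defn}

Three conditions on $\A$ will appear.

\begin{defn}
The set $\A$ is \emph{semidiscrete} if the closure of $\A^*$ does not contain the identity. It is \emph{Diophantine} if there is $c>0$ with $\norm{A_\ii-A_\jj}\geq c^n$ for all $n$ and all distinct $\ii,\jj\in\I^n$. It is \emph{Zariski dense} if $\A^*$ is Zariski dense in $\SL$, viewed as a real algebraic group.
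\end{defn}

A set with algebraic entries that generates a free semigroup is Diophantine \cite[Lemma~6.1]{HS}. Zariski density means that $\A^*$ is unbounded and preserves no non-empty finite set and no circle \cite{RR}. The \emph{zeta function} and \emph{critical exponent} of $\A$ are
\[
\zeta_\A(s)=\sum_{\ii\in\I^*}\norm{A_\ii}^{-2s},\qquad \delta_\A=\inf\{s>0:\zeta_\A(s)<\infty\}.
\]
Extending work of Solomyak and Takahashi \cite{ST} on uniformly hyperbolic sets, Christodoulou and Jurga \cite{CJ} proved that $\hd K_\A=\min\{1,\delta_\A\}$ for every finite, semidiscrete and Diophantine $\A\subseteq\mathrm{SL}(2,\R)$ whose attractor is not a point. For Zariski dense subsets of $\SL$ the corresponding formula reads
\begin{equation}\label{formula}
\hd K_\A=\min\{2,\delta_\A\}.
\end{equation}
Our main result finds the exact threshold up to which it is valid.

\begin{thm}\label{MAIN}\leavevmode
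\begin{enumerate}
\item Let $\A\subseteq\SL$ be finite, with $\delta_\A\leq1$. Then $\ubd K_\A\leq\delta_\A$. If $\A$ is also Diophantine and Zariski dense, then $\hd K_\A=\bd K_\A=\delta_\A$.
\item For every $s>1$ there is a finite, semidiscrete, Diophantine and Zariski dense set $\A\subseteq\SL$, with algebraic entries, such that $\delta_\A\leq s$ and $K_\A$ contains the upper half-plane.
\end{enumerate}
\end{thm}

Let us place this in context. The familiar way for a dimension formula to fail is through overlaps, which make the attractor too small. This problem was solved under Diophantine assumptions for Furstenberg measures on $\RP^1$ and $\CP$ \cite{HS,RR}, and recently without any separation for self-similar measures on the line \cite{KK,OA}. In Theorem~\ref{MAIN}(2) the attractor is too \emph{large}.

For Kleinian groups this cannot happen. The limit set of a finitely generated non-elementary Kleinian group has dimension equal to its Poincar\'e exponent. This is due to Sullivan \cite{Su} for geometrically finite groups, and in general to Bishop and Jones \cite{BJ} together with the tameness theorem and its consequences \cite{Ag,CG,Ca}. Liu and Wang \cite{LW} have recently proved the same equality for discrete groups with exponent less than $1$ acting on CAT$(-1)$ spaces. For semigroups, Mercat \cite{Me} and Das, Simmons and Urba\'nski \cite{DSU} computed the dimension of the \emph{radial} limit set. Their results do not control the whole attractor when the forward and backward limit sets meet, the case that Jacques and Short \cite[Section~16]{JS} single out as least understood.

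The examples in Theorem~\ref{MAIN}(2) contain a parabolic map and generate a non-discrete group. Our second theorem shows that excluding both features does not save \eqref{formula}.

\begin{thm}\label{klein}
There is a cocompact Kleinian group containing two Zariski dense sets $\A$ and $\B$, each with three elements, such that all elements of $\A^*$ and $\B^*$ are loxodromic and:
\begin{enumerate}
\item $\A$ generates a free semigroup and $\hd K_\A>\delta_\A$;
\item $K_\B=\CP$, but $\sum_{A\in\B^*}\norm{A}^{-2s}<\infty$ for some $s<2$.
\end{enumerate}
\end{thm}

By discreteness, both sets are semidiscrete and $\A$ is Diophantine. The semigroup $\B^*$ is not free, and the series in (2) counts each element once. Jacques and Short \cite{JS} proved that a finitely generated semidiscrete semigroup of real M\"obius maps is a group if its backward limit set is not a point and lies in its forward limit set. Part (2) shows that this too is false over $\C$. Both examples come from a manifold fibring over the circle. Their extra limit points escape with a drift along the infinite cyclic cover, much as in the Feigenbaum Julia sets of Avila and Lyubich \cite{AL}.

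We turn to the real projective plane; see \cite{CJ2} for a survey. For a finite set $\A\subseteq\mathrm{PGL}(3,\R)$, the attractor $K_\A$ is the closure of the set of attracting fixed points of proximal elements of $\A^*$. In terms of the singular values $\alpha_1\geq\alpha_2\geq\alpha_3$, put $\varphi^s=(\alpha_2/\alpha_1)^s$ for $s\leq1$ and $\varphi^s=(\alpha_2/\alpha_1)(\alpha_3/\alpha_1)^{s-1}$ for $1\leq s\leq2$. The \emph{affinity exponent} $s_\A$ is the infimum of the $s\in(0,2]$ with $\sum_\ii\varphi^s(A_\ii)<\infty$, or $2$ if there are none. This exponent gives the dimension of the Rauzy gasket and of limit sets of irreducible Anosov groups \cite{JLPX,Ju,LPX}.

\begin{thm}\label{plane}\leavevmode
\begin{enumerate}
\item If $\A\subseteq\mathrm{PGL}(3,\R)$ is finite and $s_\A<1$, then $\ubd K_\A\leq s_\A$.
\item Let $N\geq12$ be divisible by $3$. The matrices
\[
A_1=\begin{pmatrix}9&3&0\\1&7&0\\0&0&N\end{pmatrix},\quad
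A_2=\begin{pmatrix}8&2&0\\2&8&0\\0&0&N\end{pmatrix},\quad
A_3=\begin{pmatrix}3&3&3\\0&2&1\\0&1&2\end{pmatrix}
\]
generate a free, Zariski dense subsemigroup of $\mathrm{PGL}(3,\R)$ whose attractor has non-empty interior. Its affinity exponent tends to $1$ as $N\to\infty$.
\end{enumerate}
\end{thm}

Finally, Christodoulou and Jurga used their theorem to compute the dimension of the support of the Furstenberg measure and to prove that the dimension of the attractor varies continuously. Neither conclusion survives over $\C$.

\begin{cor}\label{cty}
For $1<s<2$, the set $\A$ in Theorem~\ref{MAIN}(2) can be chosen as a limit of semidiscrete, Diophantine and Zariski dense sets $\A_n$ with $\hd K_{\A_n}\leq s$. For every positive probability vector on $\A$, the support of the Furstenberg measure has dimension $2$.
\end{cor}

All our examples depend on exact coincidences. We do not know whether \eqref{formula} holds for almost every $\A$.

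\medskip
\noindent\textbf{Structure of the paper.} Section~\ref{prelim} collects basic facts about attractors. The first parts of Theorems~\ref{MAIN} and~\ref{plane} are proved in Section~\ref{small}, and their second parts in Section~\ref{parab}. Section~\ref{kleinian} is devoted to Theorem~\ref{klein}, and Section~\ref{disc} to Corollary~\ref{cty}.

\section{Attractors and limit sets}\label{prelim}

We regard $\CP$ as the boundary of $\HH$. Let $o\in\HH$ be the point fixed by $\mathrm{SU}(2)$, and put $|A|=d(o,Ao)=2\log\norm A$. The letter $C$ stands for a constant that may change from line to line. A set $E\subseteq\CP$ is \emph{invariant} if $AE\subseteq E$ for all $A\in\A$.

We use the convergence property of M\"obius maps: if $A_no\to x$ and $A_n^{-1}o\to y$ with $x,y\in\CP$, then $A_n\to x$ locally uniformly on $\CP\setminus\{y\}$. The next lemma is standard; compare \cite{FMS}.

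\begin{lma}\label{basic}
Every point of $K_\A$ is an accumulation point of $\A^*o$. If the elements of $\A$ have no common fixed point in $\CP$, then $K_\A$ is the set of all accumulation points of $\A^*o$ in $\CP$. In that case $K_\A$ is invariant and lies in every non-empty closed invariant set.
\end{lma}

\begin{proof}
The first claim follows by taking powers. Suppose that $A_n\in\A^*$, $A_no\to x\in\CP$ and $A_n^{-1}o\to y$. Replacing $A_n$ by $A_nB$ if necessary, where $B\in\A$ moves $y$, we may assume $x\neq y$. Then $A_n$ eventually maps any small disc around $x$ compactly into itself, so $x\in K_\A$. Invariance follows. A non-empty invariant set has at least two points, hence a point $z\neq y$, and $A_nz\to x$.
\end{proof}

If $\delta_\A<\infty$ then $\norm{A_\ii}\to\infty$ with the length of $\ii$, so $\A$ is semidiscrete.

We view $\I^*$ as a tree rooted at the empty word, in which the children of $\ii$ are the words $\ii j$, $j\in\I$. A \emph{prefix code} is a set of non-empty words none of which is a prefix of another. Distinct sequences of words from a prefix code have distinct concatenations.

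\section{Hausdorff dimension of systems with small exponent}\label{small}

\subsection{A lower bound for the dimension}

This half of \eqref{formula} holds for all values of $\delta_\A$. It rests on the following case of a theorem of Rapaport and Ren \cite[Theorem~1.2]{RR}.

\begin{thm}\label{rr}
Let $\A\subseteq\SL$ be finite, Diophantine and Zariski dense, and let $\mathbf p$ be a positive probability vector on $\A$, with entropy $H(\mathbf p)$ and Lyapunov exponent $\chi$. The unique stationary measure on $\CP$ has dimension $\min\{2,H(\mathbf p)/2\chi\}$.
\end{thm}

\begin{prop}\label{lower}
If $\A\subseteq\SL$ is finite, Diophantine and Zariski dense, then $\hd K_\A\geq\min\{2,\delta_\A\}$.
\end{prop}

\begin{proof}
Let $0<s<\min\{2,\delta_\A\}$. For arbitrarily large $R$ there is a finite set $E$ of at least $e^{sR}$ words $\ii$ with $|A_\ii|\leq R$. Let $T$ be the set of prefixes of words in $E$. The children of words in $T$ that do not lie in $T$ form a prefix code $\mathcal C$. Let $\mathcal C_0\subseteq\mathcal C$ consist of those whose parent is in $E$.

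The words of $E$ have at least $2\#E$ children. To each such child lying in $T$, assign a shortest word of $E$ having it as a prefix. This assignment is injective, because the parent of the child is the longest proper prefix of the assigned word that belongs to $E$. Hence $\#\mathcal C_0\geq\#E$.

Put $\A'=\{A_\ii:\ii\in\mathcal C\}$. Every word is a concatenation of words from $\mathcal C$ followed by a word from the finite set $T$, so $\A'$ is Zariski dense. It is also Diophantine. Indeed, two distinct sequences of $n$ code words give distinct $\ii,\jj\in\I^*$ of length at most $Cn$. For some letter $k$ the words $\ii k\jj$ and $\jj k\ii$, which have equal length, are distinct, and
\[
\norm{A_{\ii k\jj}-A_{\jj k\ii}}\leq C^n\norm{A_\ii-A_\jj}.
\]

The stationary measures of $\A'$ are supported on the closed invariant set $K_\A$. Apply Theorem~\ref{rr} to positive vectors $\mathbf p$ on $\mathcal C$ tending to the uniform distribution on $\mathcal C_0$. Since $2\chi\leq\sum_\ii p_\ii|A_\ii|$, we get $\hd K_\A\geq sR/(R+\max_{i\in\I}|A_i|)$. Now let $R\to\infty$.
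\end{proof}

\subsection{An upper bound for the dimension}

We measure the tree of words in the Euclidean metric of the ball, as Floyd \cite{Fl} did for Cayley graphs. The threshold $1$ appears because a connected set can be covered efficiently in terms of its length.

\begin{lma}\label{tree}
Let $\#\I\geq2$, let $(x_\ii)_{\ii\in\I^*}$ be points of a geodesic metric space, and let $\omega_\ii>0$ satisfy $d(x_\ii,x_{\ii j})\leq C\omega_\ii$ and $\sum_\ii\omega_\ii^s<\infty$. Suppose that either
\begin{enumerate}
\item $s\leq1$; or
\item $s>1$, $\omega_\ii\leq C\omega_{\ii j}$ for all $\ii$ and $j$, and $\sum_{\ii\in\mathcal C}\omega_\ii\leq1$ for every finite prefix code $\mathcal C$.
\end{enumerate}
Then $\{x_\ii:\ii\in\I^*\}$ has upper box dimension at most $s$.
\end{lma}

\begin{proof}
Let $0<r<1$, and mark $M$ words whose points are pairwise more than $2r$ apart. Let $T$ be the tree of their prefixes. Delete from $T$ the edges joining $\ii$ to its children whenever $\omega_\ii>r$. At most $Cr^{-s}$ edges are deleted, so at most $Cr^{-s}$ components remain. Realise the remaining edges as geodesic segments. If a marked word $\ii$ shares its component with another marked word, then these segments have total length at least $r$ inside $B(x_\ii,r)$. These balls are disjoint, so
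\[
M\leq Cr^{-s}+Cr^{-1}\sum_{\ii\in T,\ \omega_\ii\leq r}\omega_\ii .
\]
In case (1) the sum is at most $r^{1-s}\sum_\ii\omega_\ii^s$, and $M\leq Cr^{-s}$.

In case (2), choose a child outside $T$ for each vertex of $T$ that has one. These children form a prefix code, so their parents contribute at most $C$ to the sum. The other vertices of $T$ are branch points. There are fewer than $M$ of them, since $T$ has at most $M$ leaves, and by H\"older's inequality they contribute at most $CM^{1-1/s}$. Thus $M\leq Cr^{-s}+Cr^{-1}M^{1-1/s}$, and again $M\leq Cr^{-s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN}(1)]
If $\#\I=1$ then $K_\A$ has at most one point. Otherwise take the ball model centred at $o$ with its Euclidean metric, and put $x_\ii=A_\ii o$ and $\omega_\ii=\norm{A_\ii}^{-2}$. Then $d(x_\ii,x_{\ii j})\leq C\omega_\ii$, and $K_\A$ lies in the closure of $\{x_\ii\}$. If $\delta_\A<1$, apply case (1) of Lemma~\ref{tree} with $s$ decreasing to $\delta_\A$.

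If $\delta_\A=1$, note that $\omega_{\ii\jj}\geq\omega_\ii\omega_\jj$. A finite prefix code with $\sum\omega_\ii>1$ would have $\sum\omega_\ii^s>1$ for some $s>1$, and its concatenations would give $\zeta_\A(s)=\infty$. So case (2) applies for every $s>1$. The last assertion now follows from Proposition~\ref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{plane}(1)]
Again we may assume $\#\I\geq2$. Let $x_\ii\in\RP^2$ be a major axis of the image of the unit ball under $A_\ii$, and let $\omega_\ii=\alpha_2(A_\ii)/\alpha_1(A_\ii)$. The line $x_{\ii j}$ is spanned by a vector $A_\ii A_je$, $\norm e=1$, of length at least $\alpha_1(A_\ii)/\norm{A_j^{-1}}$. Its component orthogonal to $x_\ii$ has length at most $\alpha_2(A_\ii)\norm{A_j}$. Hence $d(x_\ii,x_{\ii j})\leq C\omega_\ii$. The attracting point of a proximal $A_\ii$ is $\lim_n x_{\ii^n}$, so case (1) of Lemma~\ref{tree} gives the result.
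\end{proof}

\section{Systems with parabolics}\label{parab}

Christodoulou and Jurga observed in \cite[Section~5]{CJ} that if a parabolic map fixes the repelling point of a hyperbolic one, then the magnified parabolic orbits fill an interval. We arrange for the resulting arcs to be dense in an open set, at almost no cost in the exponent. That closure can raise the dimension of the limit set of an \emph{infinite} conformal system is well known \cite{MU}. Here this happens to a system induced from finitely many maps.

\subsection{The Riemann sphere}\label{sphere}

Fix $1<s\leq2$. Let $N\geq11$ and $L\geq10$ be integers, and let $\eta\geq0$ be rational. Theorem~\ref{MAIN} uses only $\eta=0$. Put
\[
\theta=3\sqrt[4]2=3.567\ldots,\qquad \xi=\theta-3+i\eta,\qquad p=\tfrac12-i .
\]
We use the second coordinate $w=1/(z-p)$, and write $q_n(z)=1/(w-inL)$. Let $\A_\eta\subseteq\SL$ consist of lifts of the $2N+2$ maps
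\[
f_{j,e}(z)=Nz-j-e\theta\quad(0\leq j<N,\ e\in\{0,1\}),\qquad u=p+q_1,\qquad g=\xi+q_1 .
\]
The map $u$ is the translation $w\mapsto w-iL$. Thus $u^n=p+q_n$ and $gu^{n-1}=\xi+q_n$. Let $E_k$ be the set of the $2^k$ integers $\sum_{m=0}^{k-1}e_mN^m$ with $e_m\in\{0,1\}$. The products of $k$ affine generators are exactly the maps
\begin{equation}\label{affine}
f(z)=N^kz-j-\theta\ell,\qquad 0\leq j<N^k,\quad \ell\in E_k .
\end{equation}

\begin{lma}\label{free}
The set $\A_\eta$ is Diophantine and Zariski dense.
\end{lma}

\begin{proof}
The entries are algebraic, so for the first claim it suffices to prove freeness. Apply to the coefficients the automorphism of $\mathbb Q(i,\sqrt[4]2)$ that fixes $i$ and sends $\theta$ to $i\theta$. The inverses of the generators become
\[
z\mapsto(z+j+ie\theta)/N,\qquad u^{-1},\qquad z\mapsto u^{-1}(z+p-\xi'),
\]
where $\Im\xi'=\theta+\eta$. Let $U=U_1\cup U_2$, where
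\[
U_1=\{0<\Re z<1,\ |\Im z|<\tfrac12\},\qquad U_2=\{\Im w>2\}=\{|z-p+\tfrac i4|<\tfrac14\}.
\]
Since $U\subseteq\{0<\Re z<1,\ |\Im z|<\frac32\}$ and $3<\theta<4$, the affine maps send $U$ to disjoint subsets of $U_1$. The translate $U+p-\xi'$ lies in $\{\Im z<-4\}$, so it misses $U$. We have $\Im w>-2$ on $U$ and on this translate, so the last two maps send $U$ to disjoint subsets of $U_2$. Freeness follows by ping-pong.

The only non-empty finite set preserved by $f_{0,0}$ and $f_{1,0}$ is $\{\infty\}$, and the only such circle is $\R\cup\{\infty\}$. As $u(\infty)=p+i/L$ is not real, $\A_\eta$ is Zariski dense.
\end{proof}

A \emph{block} is a word $fgu^{n-1}$ with $k\geq0$, or a word $fu^n$ with $k\geq1$, where $n\geq1$ and $f$ is as in \eqref{affine}. As a map, a block is
\begin{equation}\label{block}
B(z)=N^kc-j-\theta\ell+N^kq_n(z),
\end{equation}
with $c=\xi$ or $c=p$ respectively. Let $\Delta=\{|w|\leq2\}$, and let $\rho_B$ be the supremum over $\Delta$ of the modulus of the derivative of $B$ in the coordinate $w$.

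\begin{lma}\label{blocks}
Every block maps $\Delta$ into itself. If $N^{(s-1)/2}\geq4$ and $L$ is large enough, then $\sum_B\rho_B^s\leq\frac12$ for all $\eta\geq0$.
\end{lma}

\begin{proof}
Let $z\in\Delta$ and put $y=N^k/(nL)$. We have
\[
\Bigl|q_n(z)-\frac i{nL}\Bigr|=\frac{|w|}{nL\,|w-inL|}\leq\frac1{4nL},
\]
so $N^kq_n(z)$ is within $y/4$ of $iy$. If $c=\xi$, this gives $\Im(B(z)-p)\geq1+\frac34y$. If $c=p$, then $N^k\geq2+2y$, and $\Im(B(z)-p)\leq-N^k+1+\frac54y\leq-1-\frac34y$. In both cases $B(z)\in\Delta$.

Put $x=\Re(N^kc-p)-\theta\ell$. Then $\Re(B(z)-p)$ is within $y/4$ of $x-j$, so $|B(z)-p|\geq\frac14(1+y+|x-j|)$. Therefore
\[
\rho_B=\sup_{z\in\Delta}\frac{N^k|q_n(z)|^2}{|B(z)-p|^2}\leq\frac{32N^{-k}y^2}{(1+y+|x-j|)^2}.
\]
Let $\kappa=(1+s)/2\in(1,2s)$. Summing over $j$, with $c,k,\ell,n$ fixed, gives
\[
\sum_j\rho_B^s\leq CN^{-ks}y^{2s}(1+y)^{1-2s}\leq CN^{-ks}y^\kappa=CN^{-k(s-1)/2}(nL)^{-\kappa},
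\]
where $C$ is absolute. There are $2^k$ values of $\ell$ and at most two of $c$. Hence
\[
\sum_B\rho_B^s\leq2CL^{-\kappa}\sum_{k\geq0}2^{-k}\sum_{n\geq1}n^{-\kappa},
\]
which tends to $0$ as $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN}(2)]
Fix $N$ and $L$ as in Lemma~\ref{blocks}. For any word $W$ in the generators, $gWg$ is a concatenation $B_1\cdots B_r$ of blocks. The spherical derivative of $A\in\SL$ is everywhere at least $\norm A^{-2}$, and on $\Delta$ the spherical metric is comparable to $|dw|$. So $\norm W^{-2}\leq C\rho_{B_1}\cdots\rho_{B_r}$, and $\zeta_{\A_\eta}(s)\leq C\sum_r2^{-r}$. Thus $\delta_{\A_\eta}\leq s$, and $\A_\eta$ is semidiscrete.

Now take $\eta=0$. The attractor contains $\infty$ and is invariant, so it contains the points
\begin{equation}\label{points}
fgu^{n-1}(\infty)=N^k\xi-\theta\ell-j+i\,\frac{N^k}{nL}.
\end{equation}
For every integer $h\neq0$,
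\[
2^{-k}\Bigl|\sum_{\ell\in E_k}e^{2\pi ih\theta\ell}\Bigr|=\prod_{m=0}^{k-1}|\cos(\pi h\theta N^m)|.
\]
The distance from $h\theta N^m$ to $\Z$ is never zero. Whenever it is below $1/(2N)$, it is multiplied by $N$ at the next step. It is therefore at least $1/(2N)$ infinitely often, and the product tends to $0$. By Weyl's criterion, the sets $\theta E_k$ equidistribute modulo $1$.

Given $x\in\R$ and $y>0$, we can thus choose $\ell_k\in E_k$ and $j_k\in\Z$ with $N^k\xi-\theta\ell_k-j_k\to x$. Since $0\leq\ell_k\leq N^k/10$, the number $N^k\xi-\theta\ell_k$ lies between $0.2N^k$ and $0.6N^k$. So $0\leq j_k<N^k$ for large $k$. With $n=\lceil N^k/(yL)\rceil$, the points \eqref{points} converge to $x+iy$. Together with Lemma~\ref{free}, this proves the theorem for $\A=\A_0$.
\end{proof}

\subsection{The real projective plane}

\begin{proof}[Proof of Theorem~\ref{plane}(2)]
\emph{Freeness.} Modulo $3$ the matrices have rank one. Their images are spanned by $(0,1,0)$, $(1,1,0)$ and $(0,1,-1)$, and their kernels are $\{x_1+x_2=0\}$, $\{x_1+x_2=0\}$ and $\{x_2=x_3\}$. No image lies in a kernel. So every product has rank one modulo $3$, with the same image as its first letter. Hence no product is scalar, and proportional products have the same first letter. Cancelling it and repeating proves freeness.

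\emph{Zariski density.} The identity component of the Zariski closure contains powers of $A_2$ and $A_3$. The eigenvectors of a power of $A_3$ are multiples of $(1,0,0)$ or $(0,1,-1)$, and those of its transpose are multiples of $(0,1,\pm1)$. None is an eigenvector of a power of the symmetric matrix $A_2$, so the identity component is irreducible. A proper connected irreducible subgroup preserves a quadratic form, and the moduli of the eigenvalues of its elements form geometric progressions. This fails for $A_3^k$, whose eigenvalues are $3^k,3^k,1$.

\emph{The exponent.} Put $G_j=A_j/N$ for $j=1,2$ and $V=A_3/3$. Then
\begin{equation}\label{Vn}
V^ne_3=\bigl(n,\tfrac12(1-3^{-n}),\tfrac12(1+3^{-n})\bigr).
\end{equation}
With absolute constants, $\norm{\wedge^2G_j}\leq C/N$ and $\norm{\wedge^2V^n}\leq C$; the latter holds because $\wedge^2V$ has eigenvalues $1,\frac13,\frac13$. Also $\det G_j=60/N^2$ and $\det V=\frac13$. Write a word as $W=V^{n_0}G_{j_1}V^{n_1}\cdots G_{j_k}V^{n_k}$ with $n_i\geq0$. By non-negativity, $\norm W\geq W_{33}\geq2^{-k-1}$. For $1<s\leq2$ it follows that
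\[
\varphi^s(W)=\norm W^{-1-s}\,\norm{\wedge^2W}^{2-s}(\det W)^{s-1}\leq C^{k+1}N^{-ks}\,3^{-(s-1)(n_0+\dots+n_k)}.
\]
The sum over all words converges once $N$ is large in terms of $s$.

\emph{The interior.} For any $W$, the matrices $WG_1^m$ converge to $We_3e_3^T$, which has rank one and positive trace. So $We_3$ represents a point of $K_\A$. The upper left block of $G_j$ is $10/N$ times a matrix that acts on vectors $(x,1-x)$ by $x\mapsto0.6x+0.3$ or $x\mapsto0.6x+0.2$. These two contractions have attractor $[\frac12,\frac34]$. Given $x$ in this interval with coding $j_1j_2\dots$, and $\tau>0$, take $n=\lceil\tau(N/10)^k\rceil$. By \eqref{Vn},
\[
G_{j_1}\cdots G_{j_k}V^ne_3\longrightarrow\bigl(\tau x,\tau(1-x),\tfrac12\bigr).
\]
So $K_\A$ contains a triangle. Part (1) now gives $s_\A\geq1$, and hence $s_\A\to1$.
\end{proof}

\section{Subsemigroups of a Kleinian group}\label{kleinian}

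We shall find a free semigroup $S$ and a loxodromic $t$ with $tSt^{-1}\subseteq S$, and then adjoin the product of $t^{-m}$ with a rotation about the axis of $t$. For large $m$ the new generator is too long to affect the exponent much. The attractor, however, does not notice the factor $t^{-m}$, because it can be absorbed by passing from $S$ to $t^mSt^{-m}$.

\subsection{The group}

Give the torus $\R^2/\Z^2$ a cone point of order $5$ at the origin, and let $X$ be its universal orbifold cover. Thus $X$ is a plane tiled by Euclidean unit squares, twenty at each vertex. It is CAT$(0)$ and Gromov hyperbolic. Each square has a left, right, upper and lower side, and the deck group $F$ permutes the squares simply transitively.

The directions at a vertex $w$ form a circle of length $10\pi$. Let $\angle_w(x,y)$ be the distance in this circle between the directions of $[w,x]$ and $[w,y]$. Then $w\in[x,y]$ if and only if $\angle_w(x,y)\geq\pi$. We call an interior vertex $w$ of $[x,y]$ \emph{wide} if $\angle_w(x,y)\geq2\pi$.

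Let $\Phi=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with eigenvalues $\lambda^{\pm1}$, $\lambda>1$. Let $\Gamma$ be the group of all lifts to $X$ of the maps $\pm\Phi^j$, $j\in\Z$, and let $\psi\colon\Gamma\to\Z$ record $j$. On circles of directions, elements of $\Gamma$ commute with rotation by $\pi$. They therefore preserve geodesics and wide vertices. Since $\Phi^j$ has no rational eigenvector for $j\neq0$, only the identity fixes both ends of an edge.

The group $\Gamma$ is the fundamental group of the mapping torus of a pseudo-Anosov map of a closed orientable hyperbolic $2$-orbifold. By Thurston's theorem for fibred manifolds \cite{Ot}, applied to a finite cover, and Mostow rigidity, we may identify $\Gamma$ with a cocompact Kleinian group. Such groups were first constructed by J\o rgensen \cite{Jo}. Being infinite and normal in $\Gamma$, the group $F$ acts minimally on $\CP$. Since the orbit map is a quasi-isometry and $\psi$ vanishes on the finite stabiliser of $o$,
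\begin{equation}\label{psi}
|\psi(\gamma)|\leq C|\gamma|\qquad(\gamma\in\Gamma).
\end{equation}

Fix a square $Q$ with lower left corner $v$. Parametrise the directions at $v$ anticlockwise by $\R/10\pi\Z$, so that $Q$ occupies $[0,\pi/2]$, and let $\arg x$ be the direction of $[v,x]$. We need four elements of $\Gamma$.
\begin{itemize}
\item The generators $a$ and $b$ of $F$ take $Q$ to its right and upper neighbours.
\item The element $h$ is the rotation by $\pi$ about $v$.
\item The element $t$ is the lift of $\Phi$ that fixes $v$ and maps the sector $[0,\pi/2]$ into itself.
\end{itemize}
The stabiliser of $v$ is the abelian group $D=\langle h,t\rangle$. The eigendirections at $v$ are $\pi/2$ apart and are fixed by $t$, so every power of $t$ moves each direction by less than $\pi/2$. We have
\begin{equation}\label{rel}
tat^{-1}=aba,\qquad tbt^{-1}=ab,\qquad h^{10}=(ah)^2=(bh^{-1})^2=1.
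\end{equation}
To check the first two relations, take a base point near $v$ on the expanding ray in $Q$. The element $a$ is represented by a path running just above $[v,av]$. Its image under $t$ runs just above the vector $(2,1)$, through the squares $Q,aQ,abQ,abaQ$. Likewise, the image of the path for $b$ runs just below $(1,1)$, through $Q,aQ,abQ$. The last two relations hold because $ah$ exchanges $v$ and $av$, while $bh^{-1}$ exchanges $v$ and $bv$.

Let $S=\{a,b\}^*$. The \emph{staircase} of a positive word $\sigma=x_1\cdots x_n$ is the union of the squares $Q,x_1Q,x_1x_2Q,\dots,\sigma Q$.

\begin{lma}\label{stair}
The semigroup $S$ is free. For $\sigma\in S$, the segment $[v,\sigma v]$ is non-degenerate, lies in the staircase of $\sigma$ and has no wide vertex. Moreover $\arg(\sigma v)\in[0,\pi/2]$ and $\arg(\sigma^{-1}v)\in[-\pi,3\pi/2]$.
\end{lma}

\begin{proof}
Glue consecutive squares abstractly, obtaining a staircase polygon in $\R^2$. At most three squares meet at each of its vertices, so its natural map to $X$ is a local isometry for the path metric. By \cite[Proposition~II.4.14]{BH}, this map is an isometric embedding. Thus $[v,\sigma v]$ lies in the staircase and its angles are at most $3\pi/2$. The vertex $v$ belongs only to the first square, and $\sigma v$ belongs to at most the last three. This gives the bounds on the directions.

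If two words begin with different letters, glue their staircases along $Q$. At most five squares now meet at a vertex, so the union also embeds, and the last squares are distinct. Since no positive word fixes $v$, freeness follows by cancellation.
\end{proof}

Put $r=h^5$ and $P=\{t^i\sigma t^j:\sigma\in S,\ i,j\in\Z\}$.

\begin{lma}\label{concat}
Let $\gamma=p_0rp_1r\cdots rp_k$ with $p_i\in P$. The wide vertices of $[v,\gamma v]$ are exactly the $k$ points $p_0r\cdots rp_iv$, $0\leq i<k$, in this order.
\end{lma}

\begin{proof}
For $p,p'\in P$, Lemma~\ref{stair} gives $\arg(p^{-1}v)\in(-3\pi/2,2\pi)$ and $\arg(rp'v)\in(9\pi/2,6\pi)$. So $\angle_v(p^{-1}v,rp'v)>2\pi$. The broken path through the listed points is therefore a geodesic, and these points are wide. Its pieces are translates of segments $[v,\sigma v]$, which have no wide vertices.
\end{proof}

\begin{lma}\label{subadd}
The number $W(x,y)$ of wide vertices of $[x,y]$ satisfies $W(x,z)\leq W(x,y)+W(y,z)+2$.
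\end{lma}

\begin{proof}
If $w\neq y$ is wide on $[x,z]$, then $\angle_w(x,y)\geq\pi$ or $\angle_w(y,z)\geq\pi$. So every wide vertex of $[x,z]$ lies on $[x,y]$ or $[y,z]$. Among those on $[x,y]$, all but the furthest from $x$ are interior to $[x,y]\cap[x,z]$, and so are wide on $[x,y]$. The same applies to $[y,z]$.
\end{proof}

\subsection{Counting}

We now compare the geometry of $X$ with that of $\HH$. Let $x_+$ and $x_-$ be orthonormal local coordinates along the expanding and contracting directions of $\Phi$. Let $d_z$ be the path metric on $X$ defined by $\lambda^{-2z}dx_+^2+\lambda^{2z}dx_-^2$. Following Cannon and Thurston \cite{CT}, add $dz^2$ to obtain a metric on $Y=X\times\R$. The group $\Gamma$ acts on $Y$ by $\gamma(x,z)=(\gamma x,z+\psi(\gamma))$, isometrically, properly and cocompactly. With $y_0=(v,0)$, there is thus a quasi-isometry $\iota\colon Y\to\HH$ taking each $\gamma y_0$ to within a bounded distance of $\gamma o$.

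The next lemma is Mitra's ladder argument \cite{Mi}.

\begin{lma}\label{ladder}
There is $C$ such that the following hold for every $\gamma\in\Gamma$.
\begin{enumerate}
\item Every point of $[o,\gamma o]$ is within $C$ of $\iota([v,\gamma v]\times\R)$.
\item If $w_1,\dots,w_k$ are distinct vertices lying in this order on $[v,\gamma v]$, then $k\leq C(|\gamma|+1)$. There are $\beta_i\in\Gamma$ with $\beta_iv=w_i$ such that, with $\beta_0=1$ and $\beta_{k+1}=\gamma$,
\[
\sum_{i=0}^k|\beta_i^{-1}\beta_{i+1}|\leq|\gamma|+Ck .
\]
\end{enumerate}
\end{lma}

\begin{proof}
Let $J=[v,\gamma v]$. The metrics $d_z$ are CAT$(0)$ and have the same geodesics. They are uniformly hyperbolic, since $t$ is an isometry from $d_z$ to $d_{z+1}$. Let $\pi_z\colon X\to J$ be the nearest point projection for $d_z$, which is $1$-Lipschitz. The point $\pi_z(x)$ is uniformly close to all three sides of the triangle spanned by $x$ and $J$, and this property determines it up to bounded error. If $|z-z'|\leq1$, then $d_z$ and $d_{z'}$ agree up to a factor $\lambda$, and so $d_z(\pi_z(x),\pi_{z'}(x))\leq C$.

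It follows that the retraction $(x,z)\mapsto(\pi_z(x),z)$ takes points at distance at most $1$ in $Y$ to points at bounded distance in the path metric of $J\times\R$. Hence a shortest path from $y_0$ to $\gamma y_0$ within $J\times\R$ is a quasi-geodesic of $Y$, with uniform constants. By the Morse lemma its image under $\iota$ is at bounded Hausdorff distance from $[o,\gamma o]$. This proves (1).

The path crosses the lines $\{w_i\}\times\R$ in order, each within distance $1$ of a point $\beta_iy_0$ with $\beta_iv=w_i$. The $\beta_i$ are distinct and the points $\beta_io$ are within $C$ of $[o,\gamma o]$, which bounds $k$. Three points in order on a quasi-geodesic satisfy the reverse triangle inequality up to a constant. So $|\beta_i|+|\beta_i^{-1}\beta_{i+1}|\leq|\beta_{i+1}|+C$ for $1\leq i\leq k$, and we sum over $i$.
\end{proof}

For $E\subseteq\Gamma$, let $\delta(E)$ be the critical exponent of $\sum_{\gamma\in E}e^{-s|\gamma|}$. For $\epsilon>0$, let $E[\epsilon]$ be the set of $\gamma\in\Gamma$ such that $[v,\gamma v]$ can be cut at $k\leq\epsilon|\gamma|$ vertices into $\Gamma$-translates of oriented segments $[v,\gamma'v]$ with $\gamma'\in E$.

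\begin{lma}\label{count}
If $s>\delta(DED)$, then $\delta(E[\epsilon])\leq s$ for some $\epsilon>0$.
\end{lma}

\begin{proof}
Choose $\delta(DED)<s'<s$ and put $\Sigma=\sum_{\gamma\in DED}e^{-s'|\gamma|}$. By Lemma~\ref{ladder}, an element $\gamma\in E[\epsilon]$ with $k$ cuts is a product $\gamma_0\cdots\gamma_k$, where $\gamma_i\in DED$ and $\sum|\gamma_i|\leq|\gamma|+Ck$. Since $|\gamma|\geq k/\epsilon$,
\[
\sum_{\gamma\in E[\epsilon]}e^{-s|\gamma|}\leq\sum_{k\geq0}e^{-(s-s')k/\epsilon}e^{s'Ck}\,\Sigma^{k+1}.
\]
This is finite for small $\epsilon$.
\end{proof}

We shall apply this to $P$ and to the set $\mathcal N=\{\gamma\in\Gamma:W(v,\gamma v)=0\}$. Note that $D\mathcal ND=\mathcal N$, and that $\delta(DPD)=\delta(P)$ because $DPD=\langle h\rangle P\langle h\rangle$.

\begin{lma}\label{gap}
We have $\delta(\mathcal N)<2$.
\end{lma}

\begin{proof}
Let $c=ar$. Then $\arg(cv)=0$ and $\arg(c^{-1}v)=-4\pi$. So the vertices $c^nv$ lie at unit spacing on a geodesic of $X$ with angle $4\pi$ at each of them. In particular $c$ is loxodromic. Fix $\rho$ larger than the distance from $o$ to its axis.

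We claim that, for a suitable $n$, no segment $[o,\gamma o]$ with $\gamma\in\mathcal N$ passes within $\rho$ of both $\beta c^{-n}o$ and $\beta c^no$, where $\beta\in\Gamma$. If it does, then Lemma~\ref{ladder}(1) and $\psi(c)=0$ give points $x,x'\in\beta^{-1}[v,\gamma v]$ with $d_0(x,c^{-n}v)\leq C$ and $d_0(x',c^nv)\leq C$. Here $C$ does not depend on $n$, and we take $n>C$. Then $v$ lies on neither $[x,c^{-n}v]$ nor $[x',c^nv]$, so each of these subtends an angle less than $\pi$ at $v$. Hence $\angle_v(x,x')>2\pi$, and $\beta v$ is wide on $[v,\gamma v]$. This proves the claim.

Let $\mathcal U$ be the set of unit vectors in $\HH$ whose geodesic, during times $[-t_0,t_0]$, passes at distance less than $\rho$ from both $\beta c^{\pm n}o$ for some $\beta$. It is open and $\Gamma$-invariant, and we fix $t_0$ so that it is non-empty. Pass to a closed manifold finitely covering $\Gamma\backslash\HH$, and let $Z$ be the compact set of unit vectors whose orbits miss $\mathcal U$. The geodesic flow is expansive, so $Z$ carries an invariant measure of entropy $h_{\mathrm{top}}(Z)$. The fully supported Liouville measure is the unique measure of maximal entropy $2$. Therefore $h_{\mathrm{top}}(Z)<2$.

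Consider the initial vectors of the segments $[o,\gamma o]$ with $\gamma\in\mathcal N$ and $k\leq|\gamma|<k+1$. A fixed proportion of these $\gamma$ give a $(k,\epsilon_0)$-separated set for the time-one map, where $\epsilon_0>0$ is fixed. By \cite[Lemma~4.5.2]{KH}, some limit of the averages along these orbit segments is invariant and has entropy at least $\delta(\mathcal N)$. The segments avoid $\mathcal U$ during times $[t_0,k-t_0]$, so this measure is supported on $Z$. Hence $\delta(\mathcal N)\leq h_{\mathrm{top}}(Z)$.
\end{proof}

\begin{lma}\label{diverge}
The series $\sum_{p\in P}e^{-\delta(P)|p|}$ diverges.
\end{lma}

\begin{proof}
Let $p\in P$ and $y\in[v,pv]\times\R$. We first find $p_1,p_2\in P$ such that $p_1y_0$ and $pp_2^{-1}y_0$ are within $C$ of $y$.

Write $p=t^i\sigma t^j$. By \eqref{rel} we may decrease $i$ at will, so we can assume that $t^{-i}y=(x,z)$ with $z\geq0$. The point $x$ lies in the staircase of $\sigma$. After moving $y$ by at most $2$, we may assume that $z$ is an integer, that $x$ is interior to a square $\sigma_1Q$ with $\sigma=\sigma_1\sigma_2$, and that the line through $x$ in the expanding direction meets no vertex. Here $\sigma_1$ or $\sigma_2$ may be empty. The line has positive slope. So the squares it meets after $\sigma_1Q$ have the form $\sigma_1\sigma'Q$, and those before have the form $\sigma_1(\sigma'')^{-1}Q$, with $\sigma',\sigma''\in S$.

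The linear flow on the torus in the expanding direction is minimal, and $t^z$ is an isometry from $d_0$ to $d_z$. Hence on each side of $x$, at a $d_z$-distance between $2$ and $C$, the line has a point joined to a vertex $w$ by a segment in the contracting direction of $d_z$-length less than $1/10$. Since $z\geq0$, in the metric $d_0$ the first distance is still at least $2$ and the second is still less than $1/10$. Moving forwards from this point by $d_0$-distance $1/2$, we land in a square with lower left corner $w$. This square is not $\sigma_1Q$, because $3/2>\sqrt2$. The two vertices obtained in this way are therefore $\sigma_1\sigma'v$ and $\sigma_1(\sigma'')^{-1}v$, and we can take
\[
p_1=t^i\sigma_1\sigma't^z,\qquad p_2=t^{-z}\sigma''\sigma_2t^j .
\]

Let $n(R)=\#\{p\in P:|p|\leq R\}$. If $|p|\leq R+R'$, choose a point of $[o,po]$ within $R$ of $o$ and within $R'$ of $po$. Lemma~\ref{ladder}(1) and the above give $p=p_1\beta p_2$ with $|p_1|\leq R+C$, $|p_2|\leq R'+C$ and $|\beta|\leq C$. Enlarging $C$, we get $n(R+R')\leq Cn(R+C)n(R'+C)$. So $R\mapsto Cn(R+2C)$ is submultiplicative. By Fekete's lemma it is at least $e^{\delta(P)R}$. As $P$ is infinite, divergence follows.
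\end{proof}

\subsection{Proof of Theorem~\ref{klein}}

For a large integer $m$, put
\[
\A=\{a,\,b,\,rt^{-m}a\},\qquad\B=\{a,\,b,\,ht^{-m}\}.
\]
Both sets are Zariski dense, since $a$ and $b$ generate $F$. An element of $\A^*$ or $\B^*$ either lies in $S$ or has $\psi<0$. So it has infinite order and is loxodromic.

If $K$ is either attractor, define the closed set
\[
K'=\{x\in\CP:t^kx\in K\text{ for all }k\geq0\}\subseteq K.
\]
Since $tSt^{-1}\subseteq S$, the set $K'$ is invariant under $S$ and contains the attracting fixed point of $a$. In particular it has at least two points.

\begin{proof}[Proof of (2)]
The identity $t^kh=(ht^{-m})t^{k+m}$ shows that $K_\B'$ is invariant under $h$. By \eqref{rel}, $a^{-1}=hah$ and $b^{-1}=h^9bh^9$. So $K_\B'$ is invariant under $F$, and $K_\B=\CP$.

Suppose that a word for $\gamma\in\B^*$ uses the third generator $k$ times. This generator fixes $v$, so Lemmas~\ref{stair} and~\ref{subadd} give $W(v,\gamma v)\leq2k$. By \eqref{psi}, $mk\leq C|\gamma|$. Cutting at the wide vertices shows that $\B^*\subseteq\mathcal N[2C/m]$. Lemmas~\ref{count} and~\ref{gap} now give $\delta(\B^*)<2$ for large $m$.
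\end{proof}

\begin{proof}[Proof of (1)]
\emph{Freeness.} After prefixing the letter $a$, a word in $\A$ takes the form
\begin{equation}\label{normal}
\gamma=\sigma_0\,rt^{-m}\sigma_1\cdots rt^{-m}\sigma_k,\qquad\sigma_i\in S.
\end{equation}
We show by induction on $k=-\psi(\gamma)/m$ that $\gamma$ determines the words $\sigma_i$. The case $k=0$ is Lemma~\ref{stair}. Let $k\geq1$, and take a second expression with words $\sigma_i'$. By Lemma~\ref{concat}, both $\sigma_0v$ and $\sigma_0'v$ are the first wide vertex of $[v,\gamma v]$. So $\sigma_0^{-1}\sigma_0'$ is an element of $F$ fixing $v$, that is, a rotation $h^{2j}$. Since $D$ is abelian, $\sigma_1\cdots rt^{-m}\sigma_k=h^{2j}\sigma_1'\cdots rt^{-m}\sigma_k'$. By Lemmas~\ref{stair} and~\ref{concat}, both $\sigma_1\cdots rt^{-m}\sigma_kv$ and $\sigma_1'\cdots rt^{-m}\sigma_k'v$ have argument in $[0,\pi/2]$. Hence $h^{2j}=1$, so $\sigma_0=\sigma_0'$ and the induction proceeds.

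\emph{The exponent.} By Lemma~\ref{concat} and \eqref{psi}, the elements \eqref{normal} lie in $P[C/m]$. Freeness and Lemma~\ref{count} give
\begin{equation}\label{limsup}
\limsup_{m\to\infty}\delta_\A\leq\delta(P).
\end{equation}

\emph{The dimension.} We pass from divergence to a strict inequality, in the manner of \cite{DOP}. By Lemma~\ref{diverge}, there are $s>\delta(P)$ and a finite set $T\subseteq\{rpra:p\in P\}$ with
\[
\sum_{\tau\in T}e^{-s|\tau|}\geq1 .
\]
Neither $s$ nor $T$ depends on $m$. In view of \eqref{limsup}, it suffices to show that $\hd K_\A\geq s$ for large $m$.

Let $\sigma\in S$, $i>-m$, $k\geq0$ and $\ell=k+i+m$. Then
\[
t^k(rt^i\sigma)=rt^{-m}(t^\ell\sigma t^{-\ell})\,t^\ell .
\]
By \eqref{rel}, $t^\ell\sigma t^{-\ell}$ is a positive word beginning with $a$, so $rt^{-m}(t^\ell\sigma t^{-\ell})\in\A^*$. Thus $K_\A'$ is invariant under $rt^i\sigma$. Each element of $T$ has the form $(rt^i\sigma)(rt^ja)$, so $K_\A'$ is invariant under $T$ when $m$ is large. By the convergence property, $K_\A'$ then contains every accumulation point of $T^*o$ in $\CP$.

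Let $\gamma=\tau_1\cdots\tau_k$ with $\tau_i=rp_ira\in T$. By Lemma~\ref{concat}, the segment $[v,a\gamma v]$ has $2k$ wide vertices. List them in order, followed by the endpoint. The second and third entries are $arp_1v$ and $arp_1rav$. They determine $p_1$, since only the identity fixes both ends of the edge $[v,rav]$. So $T$ generates a free semigroup. Also $2k\leq C(|a\gamma|+1)$ by Lemma~\ref{ladder}(2). Hence, for every infinite word $\tau_1\tau_2\dots$, the points $\tau_1\cdots\tau_ko$ form a quasi-geodesic with uniform constants, which ends in $K_\A$.

Choose a probability vector on $T$ with weights at most $e^{-s|\tau|}$, and let $\mu$ be the law of this endpoint. Let $x\in\CP$, and let $x_R$ be the point at distance $R$ from $o$ on the ray to $x$. If the endpoint lies in the spherical ball $B(x,e^{-R})$, then some prefix $\gamma=\tau_1\cdots\tau_k$ satisfies $d(\gamma o,x_R)\leq C$. By discreteness and freeness there are boundedly many such prefixes. Each has probability at most $e^{-s|\gamma|}\leq Ce^{-sR}$. So $\mu(B(x,e^{-R}))\leq Ce^{-sR}$, and the mass distribution principle gives $\hd K_\A\geq s$.
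\end{proof}

\section{Discontinuity of the dimension}\label{disc}

\begin{proof}[Proof of Corollary~\ref{cty}]
We return to the sets $\A_\eta$ of Section~\ref{sphere}. The support of a Furstenberg measure of $\A_0$ is closed and invariant, so it contains $K_{\A_0}$ by Lemma~\ref{basic}. This proves the second claim. The sets $\A_\eta$ are semidiscrete, Diophantine and Zariski dense, and with a continuous choice of lifts they tend to $\A_0$ as $\eta\to0$. It remains to show that $\hd K_{\A_\eta}\leq s$ for $\eta>0$.

Let $\Lambda\subseteq\Delta$ be the closure of the set of points $B_1\cdots B_r(\infty)$, where $r\geq0$ and the $B_i$ are blocks. Every word beginning with $g$ is a concatenation of blocks followed by an affine word, which fixes $\infty$. So $g(K_{\A_\eta})\subseteq\Lambda$ by Lemma~\ref{basic}.

Consider the images of points of $\Delta$ under a sequence of distinct blocks \eqref{block}. If $k\to\infty$ they tend to $\infty$, because their imaginary parts have modulus at least $\min\{\eta,\frac78\}N^k$. If $k$ is bounded, then along a subsequence $f$ and $c$ are constant and $n\to\infty$, so they tend to $f(c)$. Hence $\Lambda\setminus\bigcup_BB(\Lambda)$ is countable. Iterating, we see that for every $r$ the sets $B_1\cdots B_r(\Delta)$ cover all but countably many points of $\Lambda$. By Lemma~\ref{blocks}, the $s$-th powers of their diameters in the coordinate $w$ sum to at most $4^s2^{-r}$. Therefore $\hd\Lambda\leq s$.
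\end{proof}

\end{document}
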